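\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\ent}{\mathbb H(\widehat f^{\,2})}
\newcommand{\cS}{\mathcal S}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Q}{\mathsf Q}
\newcommand{\sbool}{\{-1,1\}}

\title{Fourier Entropy Bounds via Local Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paraashar and Saurabh showed that every Boolean function satisfies $\ent=O(\log(1+\|\widehat f\|_{1,1/3}))$. We go beyond this bound in two ways.

First, we replace its right-hand side by an average-case quantity $\Lambda(f)$, which is never larger by more than a constant factor and can be exponentially smaller. The resulting inequality also contains their bound for exact conical juntas. It extends to approximate conical juntas and to the expected cost of bounded-error parity decision trees.

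Second, we prove
\[
\ent=O\!\left(\Q(f)\,\frac{\log \Q(f)}{\log\log \Q(f)}\right),
\]
where $\Q(f)$ is bounded-error quantum query complexity. The previous bound was $O(\Q(f)\log\Q(f))$, and approximate spectral norm cannot improve on it. The proof approximates random restrictions of $f$ at many scales and continues the approximants to complex inputs.
\end{abstract}

\section{Introduction}

The squared Fourier coefficients of $f\colon\sbool^n\to\sbool$ are the law of a random set $\cS\subseteq[n]$, called the spectral sample. Its entropy and its mean size are
\[
\ent=\sum_S\widehat f(S)^2\log\frac1{\widehat f(S)^2},\qquad \Inf(f)=\sum_S|S|\,\widehat f(S)^2 .
\]

\begin{conj}[Fourier Entropy-Influence Conjecture \cite{FK96}]
Every Boolean function satisfies $\ent=O(\Inf(f))$.
\end{conj}

The conjecture (FEIC) would imply that polynomial-size DNFs are concentrated on polynomially many Fourier coefficients, as predicted by Mansour \cite{Man95}. Two bounds mark the current progress for general functions. Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20} proved
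\begin{equation}\label{eq:kklms}
\ent=O\bigl(\E[|\cS|\log(1+|\cS|)]\bigr),
\end{equation}
and Paraashar and Saurabh \cite{PS26} proved
\begin{equation}\label{eq:ps}
\ent=O\bigl(\log(1+\|\widehat f\|_{1,1/3})\bigr).
\end{equation}
Here $\|\widehat f\|_{1,1/3}$ is the least spectral norm of a function that is within $1/3$ of $f$ everywhere.

Bound \eqref{eq:ps} has two limitations. It pays in full for the hardest region of the cube, however small that region is. It also does not help with quantum algorithms. Since $\Inf(f)=O(\Q(f))$, FEIC predicts $\ent=O(\Q(f))$, but \eqref{eq:kklms} gives only $O(\Q(f)\log\Q(f))$. There are total functions for which the right side of \eqref{eq:ps} is that large as well \cite{CCMP20}.

\subsection{Our results}

We address both limitations by approximating $f$ locally.

\paragraph{Local spectral cost.}
Call a finite family of nonzero functions $g_i\colon\sbool^n\to\mathbb R$ a \emph{local approximant} of $f$ if, at every input,
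\[
\sum_i|g_i|\le1,\qquad \sum_ig_i\ge\tfrac23\ \text{ if }f=-1,\qquad \sum_ig_i\le\tfrac13\ \text{ if }f=1 .
\]
Let $\Lambda(f)$ be the infimum, over local approximants, of the cost
\[
\sum_i\E|g_i|\cdot\log\frac{2\|\widehat{g_i}\|_1}{\E|g_i|}.
\]
Each piece is thus charged in proportion to its mass. Theorem~\ref{thm:local} states that
\begin{equation}\label{eq:local}
\ent=O\bigl(\min\{\Lambda(f),\Lambda(-f)\}\bigr).
\end{equation}
Local approximants with a single piece already give \eqref{eq:ps}.

\paragraph{Approximate conical juntas and expected query cost.}
Taking the pieces to be weighted indicators of affine subspaces recovers the conical junta and unambiguous certificate bounds of \cite{PS26}. It also removes their requirement that the representation be exact. In the same way we obtain $\ent=O(1+\overline{\mathsf R}^\oplus(f))$, where $\overline{\mathsf R}^\oplus(f)$ is the least expected number of queries, on a uniform input, of a randomized parity decision tree with error at most $1/3$ on every input. See Corollary~\ref{cor:local}.

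\paragraph{Quantum query complexity.}
Theorem~\ref{thm:quantum} states that, for $\Q(f)\ge16$,
\begin{equation}\label{eq:quantum}
\ent=O\!\left(\Q(f)\,\frac{\log \Q(f)}{\log\log \Q(f)}\right).
\end{equation}
To our knowledge this is the first bound of the form $o(\Q(f)\log\Q(f))$, even for Fourier min-entropy. The saving is a factor $\log\log\Q(f)$. We do not prove $\ent=O(\Q(f))$, nor the analogue of \eqref{eq:quantum} for approximate degree or for influence.

\paragraph{Analytic ingredients.}
For \eqref{eq:local} we expand a smooth step function in Chebyshev polynomials, and feed cheaper truncations of the local approximant to the terms of higher degree.

For \eqref{eq:quantum} we follow the Fourier entropy of a random restriction, divided by the fraction of free variables. Halving that fraction lowers this quantity by at most $O(\Inf(f))$, and about $\log\Q(f)$ halvings are needed. We show that $\Theta(\log\log\Q(f))$ consecutive halvings can be done for $O(\Q(f))$ in total.

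The loss comes from the information that the fixed variables carry about $\cS$. Conditioning on a small part of $\cS$ biases these variables, and we call the biases \emph{drifts}. Large drifts occur only at coordinates that are likely to lie in $\cS$, and these can be handled separately. Small drifts can be multiplied by a large complex number without moving far from the cube. If they carried much information, a bounded low-degree approximant would then become too large.

\subsection{Prior work}

Chakraborty et al.\ \cite{CKLS16} bounded Fourier entropy by the average depth of an exact parity decision tree. Arunachalam et al.\ \cite{ACKSW21} passed to affine subspace partitions and proved \eqref{eq:ps} for min-entropy. Han \cite{Han25} gave the bound $O(\Inf(f)+\sum_i\Inf_i(f)\log(1/\Inf_i(f)))$, and Shmalo \cite{Shm26} recently proved FEIC for linear threshold functions. The Bohnenblust--Hille constants of the cube are now known to grow polynomially \cite{Iva26,STV26}. For bounded polynomials of degree $d$, this again gives entropy $O(d\log d)$.

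\subsection{Comparison with previous work}

Bound \eqref{eq:local} implies the entropy bounds of \cite{CKLS16,ACKSW21,PS26} in terms of trees, partitions, conical juntas and approximate spectral norm, up to constants. Proposition~\ref{prop:sep} gives functions on which it is polynomially better than all of these and the bounds of \cite{KKLMS20,Han25} simultaneously.

Several ideas below are borrowed. Bounding entropy through a sequence of approximants is the method of \cite{PS26}. The halving step is an entropy form of the random-partition arguments of \cite{BK97,KKLMS20,Iva26,STV26}, and changing basis one coordinate at a time appears in \cite{Han25}. The drifts are a discrete version of F\"ollmer's drift \cite{Fol85}. Lemma~\ref{lem:qshrink} uses the catalyst construction of Belovs and Yolcu \cite{BY23}. The new steps behind \eqref{eq:quantum} are Lemma~\ref{lem:drift} and Proposition~\ref{prop:block}.

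\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:local} proves \eqref{eq:local} and its consequences. Section~\ref{sec:restr} proves an entropy bound for functions whose restrictions have bounded low-degree approximants. Section~\ref{sec:quantum} applies it to quantum algorithms.

\section{Preliminaries}\label{sec:prelim}

Inputs are uniform, $\log$ is to base two, and $C$ denotes absolute constants that may change from line to line. We write $\chi_S(x)=\prod_{i\in S}x_i$ and $\widehat g(S)=\E[g\chi_S]$. The spectral norm $\|\widehat g\|_1=\sum_S|\widehat g(S)|$ is submultiplicative. Functions on the cube are identified with their multilinear extensions. We put $\mathcal E(\widehat g^{\,2})=\sum_S\widehat g(S)^2\log(1/\widehat g(S)^2)$.

\begin{lemma}[\cite{PS26}]\label{lem:01}
If $f$ is Boolean and $g=(1-f)/2$, then $\ent\le4\,\mathcal E(\widehat g^{\,2})$.
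\end{lemma}
\begin{proof}
Let $\mu=\E g$. The nonempty sets contribute at most $4\mathcal E(\widehat g^{\,2})-8\mu(1-\mu)$ to $\ent$. The empty set contributes at most $8\mu(1-\mu)$, because $y\log(1/y)\le2(1-y)$.
\end{proof}

We use \eqref{eq:kklms}, which is \cite[Theorem 1.3]{KKLMS20} combined with Lemma~\ref{lem:01}, only in the weak form $\ent\le C\,\E|\cS|^2$.

\paragraph{Polynomials.}
We need two classical estimates; see \cite{Ran95}.

\begin{fact}[Bernstein]\label{fact:bern}
If a univariate polynomial $q$ of degree at most $D$ satisfies $|q|\le1$ on $[-1,1]$, then $|q(z)|\le(2|z|+1)^D$ for all $z\in\mathbb C$.
\end{fact}

\begin{lemma}\label{lem:two}
For $0<\epsilon\le1/2$ there are $0\le\omega_0\le2/\ln(1/\epsilon)$ and a positive measure $\omega$ on $[1/2,1]$ of mass $1-\omega_0$ such that every polynomial $F$ satisfies
\[
\ln|F(0)|\le\int\ln|F(t)|\,d\omega(t)+\omega_0\max_{|z|=1/\epsilon}\ln|F(z)| .
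\]
\end{lemma}
\begin{proof}
Take harmonic measure at $0$ in the domain $\{|z|<1/\epsilon\}\setminus[1/2,1]$, and let $\omega_0$ be the mass of the circle. The inequality holds because $\ln|F|$ is subharmonic. The Green function $G(z)=\ln|w+\sqrt{w^2-1}|$, with $w=4z-3$, is harmonic off the segment, vanishes on it, and is at least $\ln(1/\epsilon)$ on the circle. Hence $\omega_0\ln(1/\epsilon)\le G(0)=\ln(3+\sqrt8)<2$.
\end{proof}

\paragraph{Reading and sampling coordinates.}
View $f$ as the unit vector $2^{-n/2}\sum_xf(x)|x\rangle$. To \emph{read} coordinate $k$ is to measure it in the standard basis, with outcome $x_k\in\sbool$. To \emph{sample} it is to measure it in the Hadamard basis, with outcome $\xi_k\in\{0,1\}$. Put $\cS_A=\{k\in A:\xi_k=1\}$.

Concretely, suppose $A$ is sampled and the other coordinates are read. The values $y$ that are read are uniform, and
\[
\Pr[\cS_A=S\mid y]=f_S(y)^2,\qquad\text{where } f_S(y)=\E_{x_A}[f(x_A,y)\chi_S(x_A)].
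\]
Sampling every coordinate produces the spectral sample. Measurements of distinct coordinates commute, so the law of the outcomes on one set of coordinates is unaffected by what is done, even adaptively, to the others. Each probability or entropy below refers to the experiment in which the coordinates it mentions are measured as indicated. Shannon entropy $H$ and mutual information $I$ are in nats.

\begin{lemma}\label{lem:info}
Let $W$ be the record of some adaptive measurements, and let $Z$ be an ordered set of unmeasured coordinates determined by $W$. Let $Y$ be the outcome of further measurements outside $Z$. For $k\in Z$ let $m_k$ and $\lambda_k$ be the means of $x_k$ and $\xi_k$ given $W$, $Y$ and the values read at earlier coordinates of $Z$. Then $m_k^2\le4\lambda_k$ and
\[
I(Y;x_Z\mid W)\le\E\sum_{k\in Z}m_k^2\le4\,\E|\cS_Z| .
\]
If $Z$ always lies in a fixed set $U$, then $\E|\cS_Z|^j\le\E|\cS_U|^j$ for $j=1,2$.
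\end{lemma}
\begin{proof}
Write the normalized conditional state as $\alpha+x_k\beta$, where $\alpha,\beta$ do not depend on $x_k$. Then $\lambda_k=\|\beta\|_2^2$ and $m_k=2\langle\alpha,\beta\rangle$, so $m_k^2\le4\lambda_k$. A sign with mean $m$ has entropy at least $\ln2-m^2$, and the chain rule gives the display. For the last claim, the event $\{k,l\in Z\}$ is decided without measuring $k$ or $l$. Therefore $\Pr[k,l\in\cS_Z]\le\Pr[k,l\in\cS]$, including when $k=l$.
\end{proof}

\section{Local Approximants}\label{sec:local}

\begin{theorem}\label{thm:local}
Every Boolean function satisfies $\ent=O(\min\{\Lambda(f),\Lambda(-f)\})$.
\end{theorem}
\begin{proof}
Negation preserves entropy, so it suffices to treat a local approximant $(g_i)$ of $f$, of cost $K$. Put
\[
g=\frac{1-f}2,\qquad h=\sum_ig_i,\qquad \mu_i=\E|g_i|,\qquad c_i=\log\frac{2\|\widehat{g_i}\|_1}{\mu_i}.
\]
Since $\mu_i\le\|\widehat{g_i}\|_1$, we have $c_i\ge1$. Hence $w=\sum_i\mu_i\le\min\{1,K\}$.

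For $t\ge0$ let $h_t=\sum_{i:c_i\le t}g_i$. Then $|h_t|\le1$ and $\|\widehat{h_t}\|_1\le2^tw$, and $h_t=0$ for $t<1$. Also $|h-h_t|\le\sum_{i:c_i>t}|g_i|\le1$, so
\begin{equation}\label{eq:profile}
\int_0^\infty\|h-h_t\|_2^2\,dt\le\int_0^\infty\sum_{i:c_i>t}\mu_i\,dt=K .
\end{equation}

Fix a smooth $\phi$ that equals $0$ on $[-1,1/3]$ and $1$ on $[2/3,1]$, so that $g=\phi(h)$. Let $T_k$ be the Chebyshev polynomials and $U_k=T_k-T_k(0)$. As $\phi$ is smooth and $\phi(0)=0$, we have $\phi=\sum_{k\ge1}a_kU_k$ with $|a_k|\le Ck^{-4}$. The polynomial $U_k$ is $k^2$-Lipschitz on $[-1,1]$ and has no constant term. Its coefficients have absolute sum at most $3^k$. Define
\[
F_t=\sum_{k\ge1}a_kU_k(h_{t/k}).
\]
Only the terms with $k\le t$ are nonzero, and $(2^{t/k}w)^j\le2^tw$ for $1\le j\le k$. Thus $\|\widehat{F_t}\|_1\le C6^tw$. Minkowski's inequality and \eqref{eq:profile} give
\[
\Bigl(\int_0^\infty\|g-F_t\|_2^2\,dt\Bigr)^{1/2}\le\sum_{k\ge1}|a_k|\,k^2\sqrt{kK}\le C\sqrt K .
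\]

Let $g^{(t)}$ be the part of $g$ on the coefficients of magnitude at most $16^{-t}$. Then
\[
\|g^{(t)}\|_2^2=\langle g^{(t)},g-F_t\rangle+\langle g^{(t)},F_t\rangle\le\|g^{(t)}\|_2\|g-F_t\|_2+16^{-t}\|\widehat{F_t}\|_1 ,
\]
and so $\|g^{(t)}\|_2^2\le\|g-F_t\|_2^2+C(3/8)^tw$. Therefore
\[
\mathcal E(\widehat g^{\,2})=8\int_0^\infty\|g^{(t)}\|_2^2\,dt\le CK ,
\]
and Lemma~\ref{lem:01} finishes the proof.
\end{proof}

The bounds announced in the introduction come from particular choices of pieces.

\begin{corollary}\label{cor:local}
Let $f$ be Boolean. Each of the following is an upper bound on $\Lambda(f)$, and hence on $\ent$ up to a constant factor:
\begin{enumerate}
\item $1+\log(1+\|\widehat f\|_{1,1/3})$;
\item $\sum_Vw_V2^{-k_V}(k_V+1)$, whenever $w_V\ge0$, the sets $V$ are affine subspaces of codimension $k_V$, and $\sum_Vw_V\mathbf 1_V$ is pointwise within $1/5$ of $(1-f)/2$;
\item $1+\overline{\mathsf R}^\oplus(f)$.
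\end{enumerate}
\end{corollary}
\begin{proof}
For (1), let $P$ be within $1/3$ of $f$ and use the single piece $\frac37(1-P)$. For (2), use the pieces $\frac56w_V\mathbf 1_V$, noting that $\|\widehat{\mathbf 1_V}\|_1=1$ and $\E\mathbf 1_V=2^{-k_V}$. For (3), use one piece for each reachable leaf labelled $-1$ of each tree, namely the indicator of the leaf times the probability of the tree. The codimension of a leaf is at most its depth.
\end{proof}

An exact representation of a nonconstant function has no term with $k_V=0$, so (2) contains the conical junta theorem of \cite{PS26}.

\begin{proposition}\label{prop:sep}
There are functions $G$ with $\Lambda(G)=O(1)$ and $\log\|\widehat G\|_{1,1/3}=\Omega(n)$. For every $k\geq1$ there is also a function $F$ with $\Lambda(F)=O(2^k)$ for which $\Inf(F)$, $\log\|\widehat F\|_{1,1/3}$ and the average conical junta degrees of $F$ and $-F$ are all $\Omega(3^k)$.
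\end{proposition}
\begin{proof}
Let $y$ have $2k$ bits, and let $z$ and $w$ have $4^k$ bits each. Let $G(y,z)$ be the inner product function of $z$ if $y=(1,\dots,1)$, and $1$ otherwise. All Fourier coefficients of inner product have magnitude $2^{-4^k/2}$, so its approximate spectral norm is $2^{\Omega(4^k)}$. Restrictions do not increase that norm, so the same holds for $G$. The single piece $(1-G)/2$ has mass at most $4^{-k}$ and cost $O(1)$.

The $k$-fold composition $\sigma$ of the sort function has degree $2^k$, so $\|\widehat\sigma\|_1\le2^{2^k}$. It is nonconstant on every affine subspace of codimension less than $c\,3^k$, for an absolute $c>0$ \cite{OSTWZ14}. Let $F=\sigma(x)\,G(y,z)\prod_iw_i$. Splitting $(1-F)/2$ into two pieces, according to whether $y=(1,\dots,1)$, gives $\Lambda(F)=O(2^k)$. The lower bounds come from the parity factor, from $G$, and from $\sigma$, respectively. For the last one, $F$ is balanced, and a monochromatic subspace of $F$ restricts to a monochromatic subspace of $\sigma$ of no larger codimension.
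\end{proof}

\section{Restriction Inequality}\label{sec:restr}

An \emph{$s$-random restriction} $\rho$ leaves each coordinate free independently with probability $s$, and fixes the rest uniformly.

\begin{definition}
A Boolean function $f$ is \emph{$M$-shrinkable} if $\E|\cS|^2\le M^2$ and the following holds for every $s\in(0,1]$ and every integer $D\ge1$. There are real polynomials $P_\rho$ of degree at most $D$, bounded by $1$ on the cube, such that
\[
\E_\rho\|f_\rho-P_\rho\|_2^2\le sM/D
\]
for an $s$-random restriction $\rho$.
\end{definition}

\begin{theorem}\label{thm:shrink}
If $f$ is $M$-shrinkable and $M\ge16$, then $\ent=O(M\log M/\log\log M)$.
\end{theorem}

Fix such an $f$. Shrinkability is preserved when $M$ increases, so we may assume that $M$ is large. Set
\[
r=\Bigl\lfloor\tfrac15\log\log M\Bigr\rfloor,\qquad p=2^{-r},\qquad \theta=\Bigl\lfloor\frac{\log M}r\Bigr\rfloor-1,\qquad \epsilon=2e^{-\theta/4}.
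\]
Then $r\ge2$, $\theta\ge p^{-4}\ge256$, and $p^{-1}\le p^\theta M<p^{-2}$. We will prove $\ent=O(\theta M)$.

\subsection{Entropy at a given scale}

Give each coordinate $k$ an independent uniform label $\tau_k\in[0,1]$. An interval also denotes the set of coordinates whose labels lie in it. All entropies are computed with the labels fixed and then averaged over the labels. An interval $J$ of length $\ell$ satisfies
\begin{equation}\label{eq:size}
\E|\cS_J|\le\ell M,\qquad \E|\cS_J|^2\le\ell^2M^2+\ell M .
\end{equation}

We use a variant of entropy that charges little for likely coordinates. Let $\mathsf h$ be the binary entropy function in nats, and put $\psi(\lambda)=\lambda\ln(1+e^{-\theta}/\lambda)$. Direct calculation gives $-1/\lambda\le\psi''\le0$, so both $\psi$ and $\mathsf h-\psi$ are concave. Moreover,
\begin{equation}\label{eq:psi}
\psi(\lambda)-\lambda\le\mathsf h(\lambda)\le\psi(\lambda)+(\theta+1)\lambda,\qquad\text{and}\qquad \psi(\lambda)\le\lambda\ \text{ if }\lambda\ge e^{-\theta}.
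\end{equation}
Write $\Psi(\xi_k\mid Y)=\E\,\psi(\Pr[\xi_k=1\mid Y])$. The two concavity statements give
\begin{equation}\label{eq:dp}
0\le\Psi(\xi_k\mid Y)-\Psi(\xi_k\mid Y,Y')\le I(\xi_k;Y'\mid Y).
\end{equation}

For $0\le t\le s\le1$ define
\[
\eta(t,s)=\sum_{k=1}^nH\bigl(\xi_k\mid\cS_{[0,t]\setminus k},\,x_{(s,1]\setminus k}\bigr),\qquad \Phi(s)=\frac1s\int_0^s\eta(t,s)\,dt .
\]
Define $\eta_\psi(t,s)$ and $V(s)$ in the same way, with $\Psi$ in place of $H$. Both $\eta$ and $\eta_\psi$ are nonincreasing in $t$. The $k$th summand does not depend on $\tau_k$, so for $t_0\le t_1\le s$,
\begin{equation}\label{eq:chain}
\int_{t_0}^{t_1}\eta(t,s)\,dt=\sum_{k\in(t_0,t_1]}H\bigl(\xi_k\mid\cS_{[0,\tau_k)},x_{(s,1]}\bigr),
\end{equation}
where the right side is averaged over the labels. The same holds for $\eta_\psi$.

By the chain rule, $s\Phi(s)=H(\cS_{[0,s]}\mid x_{(s,1]})$. This is the mean Fourier entropy, in nats, of an $s$-random restriction of $f$. In particular $\Phi(1)=\ent\ln2$. From \eqref{eq:psi},
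\begin{equation}\label{eq:PhiV}
V(s)-M\le\Phi(s)\le V(s)+(\theta+1)M .
\end{equation}
Applying \eqref{eq:kklms} to the restrictions and using \eqref{eq:size} gives
\begin{equation}\label{eq:base}
\Phi(s)\le CsM^2\qquad\text{for }s\ge1/M .
\end{equation}

\begin{lemma}\label{lem:halve}
For $0<a\le s\le1$,
\[
\int_0^a\eta(t,s)\,dt\le a\Phi(a)+4(s-a)M,\qquad \int_0^a\eta_\psi(t,s)\,dt\le aV(a)+4(s-a)M .
\]
In particular, $\Phi(2a)\le\Phi(a)+4M$ for $a\le1/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:dp}, \eqref{eq:chain} and the chain rule, replacing $s$ by $a$ lowers either integral by at most $I(\cS_{[0,a]};x_{(a,s]}\mid x_{(s,1]})$. Lemma~\ref{lem:info} bounds this by $4(s-a)M$. Monotonicity in $t$ gives $a\Phi(2a)\le\int_0^a\eta(t,2a)\,dt$, and the last claim follows.
\end{proof}

Iterating the last claim down to $s\approx1/M$ gives $O(M\log M)$. To do better, we pass from $s$ to $ps$ in a single step.

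\subsection{Small drifts}

In this subsection and the next, $p^{-2}/M\le s\le1$ and $a=ps$.

\begin{lemma}\label{lem:drift}
Sample $[0,a]$ and read $(s,1]$. Then read $(a,s]$ in an order determined by the labels and those outcomes. For $k\in(a,s]$, let $m_k$ be the mean of $x_k$ given everything measured before it. Put $u_k=m_k\mathbf 1[|m_k|\le\epsilon]$ and $X=\sum_ku_k^2$. Then
\[
\E X\le\frac C\theta\,a\Phi(a)+CaM .
\]
\end{lemma}
\begin{proof}
Let $g$ be the restriction of $f$ obtained by reading $(s,1]$. Let $P$ be its approximant of degree at most $D=\lceil sM/p^3\rceil$, so that $\E\|g-P\|_2^2\le p^3$. Write $S=\cS_{[0,a]}$ and $y=x_{(a,s]}$. Let $g_S(y)$ and $P_S(y)$ be the partial Fourier coefficients on $[0,a]$, as in Section~\ref{sec:prelim}.

Given the labels and $g$, the vector $y$ is uniform and $S$ has conditional probability $g_S(y)^2$. Hence
\begin{equation}\label{eq:logg}
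\E\ln\bigl(1/g_S(y)^2\bigr)=a\Phi(a).
\end{equation}
Set $u_k=0$ on histories of probability zero. We study the random polynomial
\[
F(z)=P_S(y-zu),\qquad z\in\mathbb C .
\]

\emph{Step 1: a bound on a large disk.} The polynomial $P_S$ has degree at most $D$ and is bounded by $1$ on the solid cube. Applying Fact~\ref{fact:bern} along lines through the origin bounds it by $5^D$ at real points with coordinates in $[-2,2]$. Thus $|F|\le5^D$ on $[-1/\epsilon,1/\epsilon]$. A second application gives
\begin{equation}\label{eq:disk}
|F(z)|\le15^D\qquad\text{for }|z|\le1/\epsilon .
\end{equation}

\emph{Step 2: a bound on $[1/2,1]$.} Fix the labels, the restriction, $S$, and $t\in[1/2,1]$. The function $\nu_t(y)=\prod_k(1+tu_ky_k)$ is a probability density on the cube. Under it, $y_k-tu_k$ has mean zero and variance at most one given the earlier coordinates.

Substitute these variables into $P_S$ one at a time. A substitution turns $\alpha+x_k\beta$ into $\alpha+(y_k-tu_k)\beta$. The squared $L_2$ norm of the latter, over the remaining coordinates, has conditional mean at most $\|\alpha\|_2^2+\|\beta\|_2^2$. So for uniform $y$,
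\[
\E_y\bigl[\nu_t(y)F(t)^2\bigr]\le\|P_S\|_2^2 .
\]
Summing over $S$ gives at most $\|P\|_2^2\le1$. In the actual experiment, therefore, $\E[\nu_tF(t)^2/g_S(y)^2]\le1$. The variable
\[
Y_t=\max\bigl\{0,\ln\bigl(\nu_tF(t)^2/g_S(y)^2\bigr)\bigr\}
\]
thus has $\E Y_t\le1$.

Let $N=\sum_ku_k(y_k-m_k)$. This is a sum of martingale differences, so Lemma~\ref{lem:info} gives $\E N^2\le\E X\le4sM$. We have $\sum_ku_ky_k=X+N$, and $\ln(1+v)\ge v-0.6v^2$ for $|v|\le\epsilon$. Hence $\ln\nu_t\ge(t-0.6t^2)X-|N|\ge X/3-|N|$, and
\begin{equation}\label{eq:seg}
\ln F(t)^2\le\ln g_S(y)^2-X/3+|N|+Y_t .
\end{equation}

\emph{Step 3: interpolation.} Let $\mathcal G$ be the event $|F(0)|\ge|g_S(y)|/2$. In Lemma~\ref{lem:two} we have $\omega_0\le10/\theta\le1/2$. Inserting \eqref{eq:disk} and \eqref{eq:seg} into that lemma shows that, on $\mathcal G$,
\[
\frac X6\le\omega_0\Bigl(\ln\frac1{g_S(y)^2}+6D\Bigr)+|N|+\int Y_t\,d\omega(t)+\ln4 .
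\]
The right side is always nonnegative. By \eqref{eq:logg},
\[
\E[X\mathbf 1_{\mathcal G}]\le\frac C\theta\bigl(a\Phi(a)+D\bigr)+C\sqrt{sM}+C .
\]
Our parameters satisfy $D/\theta\le2aM$ and $1\le\sqrt{sM}\le aM$, so this is of the required size.

\emph{Step 4: the exceptional event.} Outside $\mathcal G$ we have $g_S(y)^2\le4(g_S(y)-P_S(y))^2$. Hence $\Pr[\mathcal G^c]\le4\,\E\|g-P\|_2^2\le4p^3$.

Put $X_0=sM/p^2$. Stop just before reading the first coordinate at which the running sum of the $u_k^2$ exceeds $X_0$. This is possible because $u_k$ is known before $k$ is read. Let $U$ be the set of coordinates still unread, with $U=\emptyset$ if we never stop. Then $X\le X_0+\sum_{k\in U}u_k^2$, and Markov's inequality gives $\Pr[U\ne\emptyset]\le4p^2$. By Lemma~\ref{lem:info}, Cauchy--Schwarz and \eqref{eq:size},
\[
\E\sum_{k\in U}u_k^2\le4\,\E|\cS_U|\le4\bigl(4p^2\cdot2s^2M^2\bigr)^{1/2}\le CaM .
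\]
Thus $\E[X\mathbf 1_{\mathcal G^c}]\le4p^3X_0+CaM\le CaM$.
\end{proof}

\subsection{Many scales in one step}

Put $\Delta(a)=\Phi(a/2)-\Phi(2a)+8M$. It is nonnegative by Lemma~\ref{lem:halve}.

\begin{proposition}\label{prop:block}
For $p^{-2}/M\le s\le1$ and $a=ps$,
\[
V(s)\le\Bigl(1+\frac C\theta\Bigr)V(a)+CM+\frac C{p\theta}\,\Delta(a).
\]
\end{proposition}
\begin{proof}
Let $W=(\cS_{[0,a/2]},x_{(s,1]})$. A subscript $W$ means that the labels and the value of $W$ are fixed. For $k\in(a/2,s]$ put $\lambda_k^0=\Pr[\xi_k=1\mid W]$. Call $k$ \emph{heavy} if $\lambda_k^0\ge e^{-\theta}$, and \emph{light} otherwise. Let $Z$ be the set of heavy coordinates in $(2a,s]$, and let $B$ be the set of light coordinates in $(a,s]$.

\emph{Step 1: reading the heavy coordinates is cheap.} By \eqref{eq:chain} and Lemma~\ref{lem:halve},
\[
sV(s)\le aV(a)+4sM+\E\sum_{k\in(a,s]}\Psi_W\bigl(\xi_k\mid\cS_{[0,\tau_k)}\bigr).
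\]
A heavy $k$ contributes at most $\psi(\lambda^0_k)\le\lambda^0_k$, so the heavy coordinates contribute at most $sM$ in total. For $k\in B$, let $B_k$ be the set of coordinates in $B$ with smaller labels. By \eqref{eq:dp},
\begin{align*}
\Psi_W\bigl(\xi_k\mid\cS_{[0,\tau_k)}\bigr)&\le\Psi_W\bigl(\xi_k\mid\cS_{[0,a]},\cS_{B_k}\bigr)\\
&\le\Psi_W\bigl(\xi_k\mid\cS_{[0,a]},x_Z\bigr)+I_W\bigl(\xi_k;x_Z\mid\cS_{[0,a]},\cS_{B_k}\bigr).
\end{align*}
The information terms sum to $I_W(\cS_B;x_Z\mid\cS_{[0,a]})$, whose mean is at most $4sM$ by Lemma~\ref{lem:info}. Writing $\Gamma_k=\Psi_W(\xi_k\mid\cS_{[0,a]\setminus k},x_Z)$ for light $k$, we obtain
\begin{equation}\label{eq:step1}
sV(s)\le aV(a)+9sM+\E\sum_{k\in B}\Gamma_k .
\end{equation}

\emph{Step 2: moving to the smaller scale.} Condition on the sets $[0,a/2]$ and $(s,1]$ and on $W$. This determines which coordinates are light, and the remaining labels are independent and uniform on $(a/2,s]$. A light $k$ never belongs to $Z$, so $\Gamma_k$ does not depend on $\tau_k$. Therefore
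\[
\E\sum_{k\in B}\Gamma_k=\frac{s-a}{a/2}\ \E\sum_{\text{light }k\in(a/2,a]}\Gamma_k .
\]
For light $k\in(a/2,a]$, inequality \eqref{eq:dp} gives
\[
\Gamma_k\le\Psi_W\bigl(\xi_k\mid\cS_{[0,\tau_k)},x_{(a,s]}\bigr)+I_W\bigl(\xi_k;x_{(a,s]\setminus Z}\mid\cS_{[0,\tau_k)},x_Z\bigr).
\]
Sum the nonnegative right side over all $k\in(a/2,a]$ and take expectations. The first terms give $\int_{a/2}^a\eta_\psi(t,a)\,dt\le aV(a)/2$. The second terms give
\[
J=I\bigl(\cS_{(a/2,a]};x_{(a,s]\setminus Z}\mid W,x_Z\bigr).
\]
Together with \eqref{eq:step1}, this yields
\begin{equation}\label{eq:step2}
V(s)\le V(a)+9M+2J/a .
\end{equation}

\emph{Step 3: bounding $J$.} Let $R$ be the set of light coordinates in $(2a,s]$. After sampling $[0,a]$ and reading $(s,1]$, read $Z$, then $R$, then $(a,2a]$. Let $m_k$ and $\lambda_k$ be the means of $x_k$ and $\xi_k$ given everything measured before $k$. With $X$ as in Lemma~\ref{lem:drift}, Lemma~\ref{lem:info} gives
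\begin{equation}\label{eq:J}
J\le4aM+\E X+\E\sum_{k\in R}m_k^2\,\mathbf 1[|m_k|>\epsilon].
\end{equation}

If $k\in R$ and $|m_k|>\epsilon$, then $\lambda_k\ge m_k^2/4>e^{-\theta/2}$, while $\lambda^0_k<e^{-\theta}$. The binary relative entropy then satisfies
\[
\mathrm{KL}(\lambda_k\,\|\,\lambda_k^0)\ge\lambda_k\ln(\lambda_k/\lambda_k^0)-\lambda_k\ge\theta m_k^2/16 .
\]
For $k\in R$, the mean of this relative entropy given $W$ is at most $I_W(\xi_k;\cS_{[0,a]},x_{(2a,s]\setminus k})$. Summing these informations over all $k\in(2a,s]$ bounds the last term of \eqref{eq:J} by
\[
\frac{16}\theta\,(s-2a)\bigl(\eta(a/2,s)-\eta(a,2a)\bigr).
\]
Monotonicity in $t$ and Lemma~\ref{lem:halve} give
\begin{align*}
\eta(a/2,s)&\le\frac2a\int_0^{a/2}\eta(t,s)\,dt\le\Phi(a/2)+8M/p,\\
\eta(a,2a)&\ge2\Phi(2a)-\frac1a\int_0^a\eta(t,2a)\,dt\ge2\Phi(2a)-\Phi(a/2)-8M .
\end{align*}
The difference is at most $2\Delta(a)+8M/p$. Hence \eqref{eq:J} and Lemma~\ref{lem:drift} give
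\[
\frac Ja\le CM+\frac C\theta\Phi(a)+\frac C{p\theta}\Bigl(\Delta(a)+\frac Mp\Bigr).
\]
Substitute this into \eqref{eq:step2}, and use \eqref{eq:PhiV} and $\theta\ge p^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
Apply Proposition~\ref{prop:block} with $s=1,p,\dots,p^{\theta-1}$. This is allowed because $p^{\theta-1}M\ge p^{-2}$. Since $(1+C/\theta)^\theta\le e^C$, we get
\[
V(1)\le C\Bigl(V(p^\theta)+\theta M+\frac1{p\theta}\sum_{j=1}^\theta\Delta(p^j)\Bigr).
\]
By \eqref{eq:PhiV} and \eqref{eq:base}, both $V(p^\theta)$ and $\Phi(p^\theta/2)$ are at most $CM/p^2\le C\theta M$.

The numbers $\delta_i=\Phi(2^{-i-1})-\Phi(2^{-i})+4M$ are nonnegative, and $\Delta(p^j)=\delta_{jr-1}+\delta_{jr}$. As $r\ge2$, no index is repeated. Thus
\[
\sum_{j=1}^\theta\Delta(p^j)\le\sum_{i=0}^{\theta r}\delta_i\le\Phi(p^\theta/2)+4M(\theta r+1)\le C\theta rM .
\]
Since $r/p\le\theta$, it follows that $V(1)\le C\theta M$. Finally, \eqref{eq:PhiV} gives $\Phi(1)\le C\theta M$, and $\theta=O(\log M/\log\log M)$.
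\end{proof}

\section{Application to Quantum Query Complexity}\label{sec:quantum}

Let $\Q(f)$ be the least number of quantum queries needed to compute $f$ with error at most $1/3$ on every input.

\begin{theorem}\label{thm:quantum}
Every Boolean function with $\Q(f)\ge16$ satisfies
\[
\ent=O\!\left(\Q(f)\,\frac{\log\Q(f)}{\log\log\Q(f)}\right).
\]
\end{theorem}

We need two known results.

\begin{fact}[\cite{BBCMW01}]\label{fact:poly}
The acceptance probability of a $T$-query quantum algorithm is a real polynomial of degree at most $2T$.
\end{fact}

\begin{fact}[Dual adversary bound \cite{HLS07,Rei09}]\label{fact:adv}
There are real vectors $w_{x,i}$, for $x\in\sbool^n$ and $i\in[n]$, such that $\sum_i\|w_{x,i}\|^2\le C\,\Q(f)$ for every $x$, and
\[
\sum_{i:x_i\ne y_i}\langle w_{x,i},w_{y,i}\rangle=1\qquad\text{whenever }f(x)\ne f(y).
\]
\end{fact}

\begin{lemma}\label{lem:qshrink}
Every nonconstant Boolean function $f$ is $O(\Q(f))$-shrinkable.
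\end{lemma}
\begin{proof}
By majority voting and Fact~\ref{fact:poly}, $f$ is within $2^{-j}$ of a polynomial of degree $Cj\,\Q(f)$, for every $j\ge1$. Hence $\Pr[|\cS|>Cj\,\Q(f)]\le4^{-j}$, and $\E|\cS|^2=O(\Q(f)^2)$.

Put $v_{x,i}=2^{-1/2}\,w_{x,i}\otimes(1,f(x)x_i)$. Then $\|v_{x,i}\|=\|w_{x,i}\|$. If $x_i\ne y_i$, then $\langle v_{x,i},v_{y,i}\rangle=\frac12(1-f(x)f(y))\langle w_{x,i},w_{y,i}\rangle$. So for all $x,y$,
\begin{equation}\label{eq:gram}
\sum_i(1-x_iy_i)\langle v_{x,i},v_{y,i}\rangle=1-f(x)f(y).
\end{equation}

Fix a restriction $\rho$ with free set $\Omega$, and consider only inputs consistent with it. Let $v_x=\bigoplus_{i\in\Omega}v_{x,i}$, a vector in a Euclidean space $\mathcal V$. Let $O_x$ multiply the $i$th summand of $\mathcal V$ by $x_i$. Only indices in $\Omega$ contribute to \eqref{eq:gram}, so the families $(1\oplus O_xv_x)_x$ and $(f(x)\oplus v_x)_x$ have the same Gram matrix. Some orthogonal map $U$ of $\mathbb R\oplus\mathcal V$ therefore sends the first family to the second.

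On $\mathbb R^D\oplus\mathcal V$, let $U_j$ apply $U$ to the $j$th coordinate together with $\mathcal V$, and let $O_x$ fix $\mathbb R^D$. The orthogonal map $A_x=U_DO_x\cdots U_1O_x$ sends $\mathbf 1\oplus v_x$ to $f(x)\mathbf 1\oplus v_x$, where $\mathbf 1$ is the all-ones vector. Define
\[
P_\rho(x)=\frac1D\bigl\langle\mathbf 1\oplus0,\,A_x(\mathbf 1\oplus0)\bigr\rangle .
\]
This polynomial has degree at most $D$ and is bounded by $1$ on the cube. Moreover,
\[
|P_\rho(x)-f(x)|=\frac1D\bigl|\langle\mathbf 1\oplus0,\,A_x(0\oplus v_x)\rangle\bigr|\le\frac{\|v_x\|}{\sqrt D}.
\]
For an $s$-random restriction, $\Omega$ is independent of the uniform input $x$. Hence $\E\|v_x\|^2\le Cs\,\Q(f)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Apply Theorem~\ref{thm:shrink} with $M=C\,\Q(f)$, which Lemma~\ref{lem:qshrink} permits.
\end{proof}

\end{document}
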